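# How Hard Is It to Minimize Memory for Regular Objectives?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how hard it is to determine the memory needed in two-player games on graphs with a regular reachability or safety objective. Bouyer, Fijalkow, Randour, and Vandenhove proved that the problem is NP-complete for chromatic memory when the number $k$ of memory states is part of the input. For unrestricted (chaotic) memory, Casares and Ohlmann proved membership in NP and asked for a polynomial-time algorithm, noting that the question is open already for regular reachability objectives. We settle the complexity for every $k$. For these objectives, the chaotic problem is in P if $k\le 2$ and NP-complete for each $k\ge 3$. The chromatic problem is NP-complete for each $k\ge 2$, for both players. For reachability, hardness holds even when the prefix preorder is total, which answers a question of Bouyer et al. We also show that neither kind of memory can be approximated within a constant factor unless P = NP.

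## 1 Introduction

In reactive synthesis, a system and its environment are modeled as two players moving a token on a colored graph. The specification becomes an objective, and a correct controller is a winning strategy. The number of memory states of this strategy measures the size of the controller.

**Memory requirements.** The memory requirement of an objective is the number of states that suffices in every game won by the system. It is now known to be computable for all $\omega$-regular objectives [5], which raises the next question:

> Given an automaton for an objective, can its memory requirement be computed, or at least estimated, efficiently?

**Regular objectives.** We consider the objectives defined by automata on finite words. In a *regular reachability objective*, some prefix of the play must be accepted. In a *regular safety objective*, no prefix may be accepted. Lower bounds for these classes carry over to deterministic parity automata.

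**Chromatic and chaotic memory.** A *chromatic* memory reads only colors, whereas a *chaotic* memory reads the edges of the graph. Bouyer, Fijalkow, Randour, and Vandenhove [2] characterized the chromatic memory structures that suffice for a regular objective. They deduced that deciding whether $k$ states suffice is NP-complete, with $k$ part of the input. Casares and Ohlmann [5] later placed the problem in NP for all $\omega$-regular objectives and both kinds of memory. Two questions remained.

1. Can chaotic memory be computed in polynomial time? No hardness result was known, and [5, Section 5] singles out regular reachability objectives as an open case.
2. The hardness proof of [2] relies only on prefixes that have incomparable sets of winning continuations. Is the chromatic problem still hard for reachability when all prefixes are comparable? This is asked in [2].

**Contributions.** We answer both questions by classifying the problem "do $k$ states suffice?" for every fixed $k$. New results are in bold. The last column gives factors within which the memory requirement cannot be approximated, for automata with $N$ states.

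| | $k=1$ | $k=2$ | $k\ge3$ | inapproximability |
|---|---|---|---|---|
| chaotic, reachability | P | **P** | **NP-complete** | **any constant** |
| chromatic, reachability | P | **NP-complete** | **NP-complete** | $\boldsymbol{N^{1/2-\varepsilon}}$ |
| chromatic, safety | P | **NP-complete** | **NP-complete** | $\boldsymbol{N^{1/2-\varepsilon}}$ |

The remaining case, chaotic memory for safety, is in P by [7]. Both NP-hardness results for reachability hold when all prefixes are comparable. The algorithm for $k=2$ comes from a characterization of the reachability objectives that need at most two chaotic states.

**Structure of the paper.** Section 2 fixes the definitions. Section 3 discusses related works and states the results. Section 4 proves the characterization and gives the algorithm, Section 5 proves NP-hardness, and Section 6 proves hardness of approximation.

## 2 Preliminaries

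Let $C$ be a finite set of colors, and write $[k]=\{1,\dots,k\}$.

**Arenas.** An *arena* is a directed graph of any cardinality, without dead ends, whose vertices are divided between two players $\mathcal P_1$ and $\mathcal P_2$. Each edge either carries a color or is uncolored. The owner of the current vertex picks the next edge. Given an *objective* $W\subseteq C^\omega$, player $\mathcal P_1$ wins a play if the play has infinitely many colored edges and their colors form a word of $W$.

**Automata and objectives.** Unless stated otherwise, an automaton $\mathcal D=(Q,C,q_{\rm init},\delta,F)$ is finite, deterministic, and complete, and $\delta$ is extended to words. The objective $\mathsf{Reach}(\mathcal D)$ consists of the infinite words with a prefix accepted by $\mathcal D$. Its complement is $\mathsf{Safe}(\mathcal D)$.

**Continuations.** For $u\in C^*$, let $u^{-1}W=\{w\mid uw\in W\}$. The *prefix preorder* is defined by $u\preceq u'$ if $u^{-1}W\subseteq u'^{-1}W$, and $\prec$ is its strict part. We use the same notation for the states of an automaton defining $W$.

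The *minimal automaton* of a non-empty regular reachability objective has one state for each set $u^{-1}W$. Its only final state is the absorbing state $\top$ corresponding to $C^\omega$. On its states, $\preceq$ is a partial order, and $q\preceq q'$ implies $\delta(q,u)\preceq\delta(q',u)$. This automaton and its order are computable in polynomial time. We ignore the trivial case $W=\emptyset$.

We will control $\preceq$ through the following observation. Suppose that the states of $\mathcal D$ carry a partial order $\sqsubseteq$ for which every color acts monotonically, and that the only final state is absorbing and greatest. Then, for $\mathsf{Reach}(\mathcal D)$,
$$q\sqsubseteq q'\ \Longrightarrow\ q\preceq q'. \tag{1}$$

**Chromatic memory.** A *memory structure* is a triple $\mathcal M=(M,m_{\rm init},\alpha)$ with $\alpha\colon M\times C\to M$, also extended to words. It *suffices* for $W$ if, in every arena without uncolored edges, $\mathcal P_1$ has a strategy that depends only on the current vertex and the current state of $\mathcal M$, and that wins from every vertex from which winning is possible. Let $\mathsf{chr}(W)$ be the least size of such a structure.

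Following [2], the objective $W$ is

- *$\mathcal M$-strongly-monotone* if any two words that lead to the same state of $\mathcal M$ are comparable for $\preceq$;
- *$\mathcal M$-progress-consistent* if $uw^\omega\in W$ whenever $u\prec uw$ and $\alpha(m_{\rm init},u)=\alpha(m_{\rm init},uw)$.

**Theorem 1** ([2]). *A finite memory structure $\mathcal M$ suffices for a regular safety objective if and only if the objective is $\mathcal M$-strongly-monotone. It suffices for a regular reachability objective if and only if the objective is $\mathcal M$-strongly-monotone and $\mathcal M$-progress-consistent. Both properties can be checked in polynomial time.*

**Chaotic memory.** A strategy with $k$ *chaotic* states has an initial state in $[k]$. It chooses its moves from the current vertex and state, and it updates its state from the current state and the edge just taken. Uncolored edges leave the state unchanged.

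Let $\mathsf{mem}(W)$ be the least $k$ such that, whenever $\mathcal P_1$ wins from a vertex of an arena, it wins from that vertex with $k$ chaotic states. This is the notion of memory of [5]. Let $\mathsf{free}(W)$ be defined in the same way over arenas without uncolored edges. Clearly $\mathsf{free}(W)\le\mathsf{mem}(W)$, and the inequality can be strict [3, 4].

## 3 Technical overview

We first place our results in the literature, and then state them together with the concepts used in their proofs.

**Related works.** Chaotic memory was characterized for Muller objectives by Dziembowski, Jurdziński, and Walukiewicz [9], and for safety objectives by Colcombet, Fijalkow, and Horn [7]. In the latter case it is given by the largest antichain of $\preceq$. As observed in [4], both results concern the model with uncolored edges. Both yield polynomial-time algorithms.

For chromatic memory, Casares [3] proved NP-hardness for Muller objectives by a reduction from graph coloring. The reduction of [2] for regular objectives starts from Hamiltonian cycles and uses a bound $k$ that grows with the instance.

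Casares and Ohlmann showed that the case $k=1$ is in P for all $\omega$-regular objectives [6]. Their later work [5] is the closest to ours. It characterizes the objectives with $\mathsf{mem}(W)\le k$ through automata completed with silent transitions, and we rely on this characterization in Section 4.

**The classification.** Our main result is the following.

**Theorem 2** (Complexity of memory). *Fix $k\ge1$. The input is an automaton $\mathcal D$.*

1. *Deciding whether $\mathsf{mem}(\mathsf{Reach}(\mathcal D))\le k$ is in P if $k\le2$, and is NP-complete if $k\ge3$.*
2. *Deciding whether $\mathsf{chr}(\mathsf{Reach}(\mathcal D))\le k$ is in P if $k=1$, and is NP-complete if $k\ge2$. The same holds for $\mathsf{Safe}(\mathcal D)$.*

*For reachability, both hardness results hold even if the prefix preorder is total.*

Together with the upper bound of [5], item 1 shows that deciding $\mathsf{mem}(W)\le k$ for a deterministic parity automaton is NP-complete.

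**Covers and chaotic memory.** A memory state can stand for a chain of automaton states. The player then acts as if the automaton were in the least state of the chain from which the game can still be won. This idea goes back to [7, 2]. The danger is that the player keeps discarding progress, which the next definition rules out.

**Definition 3** (Cover). Let $W$ be a regular reachability objective with minimal automaton $\mathcal D$. A *$k$-cover* consists of a set $X\subseteq Q\times[k]$, an initial element $(q_{\rm init},m_{\rm init})\in X$, and a map $\eta\colon X\times C\to X$ such that

- $\eta((q,m),c)$ has first component $\delta(q,c)$;
- every element of $X$ is reachable from the initial element through $\eta$;
- every set $\Gamma_m=\{q\mid(q,m)\in X\}$ is a chain for $\preceq$.

We call $(q,m)$ a *copy* of $q$. The *graph* of the cover has vertex set $X$. It has an edge labeled $c$ from $x$ to $\eta(x,c)$, and an unlabeled *drop* from $(p,m)$ to $(q,m)$ whenever $q\prec p$.

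A cycle (not necessarily simple) with label $w$ is *bad* if its last edge is a drop into some $(q,m)$ and $w^\omega\notin q^{-1}W$. The cover is *sound* if it has no bad cycle.

Every state has at least one copy. A map $\kappa\colon Q\to[k]$ whose classes are chains defines a cover $X_\kappa=\{(q,\kappa(q))\mid q\in Q\}$, in which $\eta$ is forced.

The next proposition is essentially the characterization of [5], specialized to reachability. Drops correspond to the resets of [6].

**Proposition 4.** *A regular reachability objective $W$ satisfies $\mathsf{mem}(W)\le k$ if and only if it has a sound $k$-cover. Soundness can be checked in polynomial time. Moreover,*
$$\mathsf{free}(W)\le\mathsf{mem}(W)\le\mathsf{chr}(W).$$

**Two chaotic states.** There are exponentially many $2$-covers, but it is enough to test one. To find it, we use a pattern that also appears in the NP-membership proof of [2].

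**Definition 5** (Conflict graph). A pair $(q,r)$ of states of the minimal automaton is *stalling* if $q\prec r\neq\top$ and $\delta(q,w)=\delta(r,w)=r$ for some word $w$. The *conflict graph* has vertex set $Q$. It joins two states if they are incomparable or form a stalling pair.

**Theorem 6** (Characterization for two states). *For a regular reachability objective $W$, the following are equivalent.*

1. *$\mathsf{mem}(W)\le2$.*
2. *The conflict graph is bipartite, and $X_\kappa$ is sound for every proper $2$-coloring $\kappa$ of it.*
3. *$X_\kappa$ is sound for some proper $2$-coloring $\kappa$ of the conflict graph.*

*In particular, whether $\mathsf{mem}(W)\le2$ can be decided in polynomial time.*

**Example 7.** Bipartiteness alone is not enough. Let $C=\{a,b\}$ and $W=aaa^*bC^\omega$, and let $q_i$ be the state reached by $a^i$. The only conflicts are the stalling pairs $(q_0,q_2)$ and $(q_1,q_2)$. A proper $2$-coloring therefore puts $q_0$ and $q_1$ in the same chain. Reading $a$ from $q_0$ and dropping back to $q_0$ is then a bad cycle, so three states are needed.

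**Three states and counting.** From three states on, a single reduction gives hardness for all three measures. Call a directed graph *splittable* if its vertices can be partitioned into two sets that each induce an acyclic subgraph. Recognizing splittable graphs is NP-complete [1].

**Theorem 8** (Hardness for three or more states). *Fix $k\ge3$. From a loopless directed graph $G$, one can compute in polynomial time an automaton $\mathcal D$ such that $W=\mathsf{Reach}(\mathcal D)$ has a total prefix preorder and*

1. *if $G$ is splittable, then $\mathsf{chr}(W)\le k$;*
2. *otherwise $\mathsf{free}(W)>k$, and this is witnessed by a finite arena.*

**Example 9.** Here is the idea for $k=3$. The opponent walks in $G$, and $\mathcal P_1$ must stop the walk after at least three steps. Exact counting uses the four values $0,1,2,3$. To save a state, $\mathcal P_1$ keeps only the values $0,1,3$ at some vertices and only $0,2,3$ at the others, rounding down when necessary. The rounded count reaches $3$ along every infinite walk exactly when both sets of vertices are acyclic.

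**Two chromatic states.** Theorem 6 has no chromatic counterpart, unless P = NP.

**Theorem 10** (Hardness for chromatic memory). *For every $k\ge2$, deciding whether $\mathsf{chr}(W)\le k$ is NP-hard, both for regular safety objectives and for regular reachability objectives with a total prefix preorder.*

When the preorder is total, strong monotony holds for every $\mathcal M$, so this hardness is due to progress-consistency alone. The complementary safety objectives need no memory at all, by Theorem 1.

*Proof of Theorem 2.* Membership in NP follows from Theorem 1 and Proposition 4, by guessing a memory structure or a cover. For $k=1$, there is only one candidate to check. The other claims are given by Theorem 6, by Theorem 8 combined with the inequalities of Proposition 4, and by Theorem 10. ∎

**Approximation.** An algorithm *approximates* a quantity within a factor $\rho$ if its output lies between that quantity and $\rho$ times that quantity.

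**Theorem 11** (Hardness of approximation). *Let $0<\varepsilon<1/2$, and let $N$ denote the number of states of the input automaton.*

1. *Unless P = NP, no polynomial-time algorithm approximates $\mathsf{chr}$ within $N^{1/2-\varepsilon}$, either for regular safety objectives or for regular reachability objectives with a total prefix preorder.*
2. *Unless P = NP, no polynomial-time algorithm approximates $\mathsf{mem}$ within a constant factor for regular reachability objectives. Unless NP has quasi-polynomial-time algorithms, none approximates it within $2^{(\log N)^{1-\varepsilon}}$.*

## 4 Characterization of the reachability objectives with two chaotic memory states

In this section we prove Proposition 4 and Theorem 6. Throughout, $\mathcal D$ is the minimal automaton of $W$.

Consider a path with label $u$ from $(q,m)$ to $(q',m')$ in the graph of a cover. Since colors act monotonically and drops go down,
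$$q\preceq r\ \Longrightarrow\ q'\preceq\delta(r,u). \tag{2}$$

**Lemma 12.** *Consider a cycle with label $w$ whose last edge is a drop from $(p,m)$ to $(q,m)$. It is bad if and only if $\delta(r,w)=r$ for some $r$ with $q\preceq r\ne\top$. If it is bad, then*

- *$r$ can be chosen so that $p\preceq r$ and $\delta(q,w^n)=r$ for some $n\ge1$;*
- *the cycle contains no copy of $\top$;*
- *every rotation of the cycle that ends with a drop is bad.*

*Proof.* The word $w$ is non-empty, because drops strictly decrease the state. If $r$ exists, then the run on $w^\omega$ from $r$ avoids $\top$. Hence $w^\omega\notin r^{-1}W\supseteq q^{-1}W$.

Conversely, suppose that the cycle is bad. By (2), we have $q\prec p\preceq\delta(q,w)$. The sequence $\delta(q,w^n)$ is therefore non-decreasing, and it stabilizes at some $r\succeq p$. We have $r\neq\top$ because $w^\omega\notin q^{-1}W$.

Finally, write $w=uv$, where the cycle is at $(q',m')$ after $u$. By (2), $q'\preceq\delta(r,u)$. The state $\delta(r,u)$ is not final, and $vu$ loops on it. This gives the last two claims. ∎

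We use the following special case of the main theorem of [5], obtained by viewing $\mathcal D$ as a parity automaton. Transitions carry priorities, and a run is accepting if the least priority seen infinitely often is even.

**Theorem 13** ([5]). *If $\mathsf{mem}(W)\le k$, then $W$ is recognized by a nondeterministic parity automaton $\mathcal B$ with silent transitions, with states in $Q\times[k]$ and an initial state of the form $(q_{\rm init},m_{\rm init})$, such that*

- *(a) from each state $(q,m)$ and for each color $c$, there is a $c$-transition to some state $(\delta(q,c),m')$, with priority $0$ if $q=\top$ and priority $1$ otherwise;*
- *(b) for all states $(p,m)$ and $(q,m)$, there is a silent transition of priority $0$ from $(p,m)$ to $(q,m)$, or a silent transition of priority $1$ from $(q,m)$ to $(p,m)$.*

*Proof of Proposition 4.*

*Necessity.* Take $\mathcal B$ as in Theorem 13. Define $\eta$ by choosing transitions as in (a), and let $X$ be the set of states reachable through $\eta$.

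From $(q,m)\in X$, the automaton $\mathcal B$ accepts exactly $q^{-1}W$. Indeed, it accepts every word of this set by following $\eta$. It accepts no other word, since it recognizes $W$ and reaches $(q,m)$ on a word that leads to $q$ in $\mathcal D$.

Hence a silent transition from a copy of $p$ to a copy of $q$ within $X$ implies $q\preceq p$. By (b), each $\Gamma_m$ is a chain. Also by (b), each drop is a silent transition of priority $0$, since the other alternative is impossible when $q\prec p$. Repeating a cycle that ends with a drop therefore gives an accepting run, so no cycle is bad.

*Sufficiency.* Fix a sound $k$-cover, an arena with vertex set $V$, and a vertex $v_0$ from which $\mathcal P_1$ wins. Form the product of the arena with $\mathcal D$. In this product, ask $\mathcal P_1$ to take infinitely many colored edges from $V\times\{\top\}$. This is a Büchi game, so a single memoryless strategy $\tau$ wins from its whole winning region $Z$ [11]. The region $Z$ contains $(v_0,q_{\rm init})$, and plays consistent with $\tau$ do not leave $Z$.

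Let $q(v,m)$ be the least $q\in\Gamma_m$ with $(v,q)\in Z$, if there is one. We define a strategy with initial state $m_{\rm init}$. At a vertex $v$ of $\mathcal P_1$ with memory $m$, it plays as $\tau$ does at $(v,q(v,m))$. On an edge with color $c$ leaving any vertex $v$, it updates $m$ to the second component of $\eta((q(v,m),m),c)$.

Consider a play $v_0v_1\dots$ consistent with this strategy, with memory states $m_0m_1\dots$, and put $q_i=q(v_i,m_i)$. The state $q_0$ is defined, and $q_0\preceq q_{\rm init}$. Suppose that $q_i$ is defined. Let $p_{i+1}=\delta(q_i,c)$ if the next edge has color $c$, and let $p_{i+1}=q_i$ if it is uncolored. Then $p_{i+1}\in\Gamma_{m_{i+1}}$ and $(v_{i+1},p_{i+1})\in Z$. So $q_{i+1}$ is defined and $q_{i+1}\preceq p_{i+1}$.

The play thus traces a path in the graph of the cover, with a drop whenever $q_{i+1}\ne p_{i+1}$. Let $r_i$ be the actual state of $\mathcal D$ after $i$ edges. By (2), $q_i\preceq r_i$. There are two cases.

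- *There are finitely many drops.* A suffix of $(v_i,q_i)_i$ is then a play consistent with $\tau$ from $Z$. So infinitely many colors occur, and eventually $q_i=r_i=\top$.
- *There are infinitely many drops.* Infinitely many colors occur, since drops decrease the state. Suppose that $r_i$ is never $\top$. Some triple $(q_i,m_i,r_i)$ occurs twice immediately after a drop. By Lemma 12, the cycle between these two occurrences is bad, a contradiction.

In both cases the play is winning.

*Checking soundness.* Consider the pairs $((q,m),r)$ with $(q,m)\in X$ and $q\preceq r\ne\top$. Let colors act on both components and drops on the first. By Lemma 12 and (2), there is a bad cycle if and only if this graph, which has polynomial size, has a cycle through a drop.

*The inequality $\mathsf{mem}(W)\le\mathsf{chr}(W)$.* Suppose that $\mathcal M$ suffices for $W$. By Theorem 1, the reachable part of the product of $\mathcal D$ and $\mathcal M$ is a cover. If a cycle with label $w$ ends with a drop into $(q,m)$, then $\alpha(m,w)=m$, and $q\prec\delta(q,w)$ by (2). Progress-consistency gives $w^\omega\in q^{-1}W$, so the cover is sound. ∎

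We now show that a sound cover must separate stalling pairs.

**Lemma 14.** *In a sound $k$-cover, every state $r$ lies in a chain $\Gamma_{s(r)}$ that contains no $q$ for which $(q,r)$ is stalling. The map $s$ is a proper $k$-coloring of the conflict graph.*

*Proof.* Suppose that every chain $\Gamma_m$ containing $r$ also contains some $q_m$ such that $(q_m,r)$ is stalling, with witness $w_m$. From each copy $(r,m)$, we can drop to $(q_m,m)$ and read $w_m$, which leads to a copy of $r$ again. Iterating produces a cycle with a drop. Rotate it so that it ends with a drop into some $(q_m,m)$. Its label is a product of words that loop on $r$, so it is bad by Lemma 12, a contradiction.

Thus $s$ exists. It separates stalling pairs by construction, and it separates incomparable states because each $\Gamma_m$ is a chain. ∎

*Proof of Theorem 6.* Item 2 implies item 3, and item 3 implies item 1 by Proposition 4. Assume item 1, and fix a sound $2$-cover $X$ with a map $s$ as in Lemma 14. The conflict graph is then bipartite. Let $\kappa$ be any proper $2$-coloring of it, and suppose that $X_\kappa$ has a bad cycle. We transfer this cycle to $X$.

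Take any drop of the cycle, from a copy of $p$ to a copy of $q$. Apply Lemma 12 to the rotation ending with this drop. We obtain a state $r$ and a word $u$ with
$$q\prec p\preceq r\neq\top\qquad\text{and}\qquad\delta(q,u)=\delta(r,u)=r.$$
So $(q,r)$ is stalling. Since $\kappa(p)=\kappa(q)\ne\kappa(r)$, we have $p\neq r$. Monotonicity gives $\delta(p,u)=r$, so $(p,r)$ is stalling too.

Hence neither $p$ nor $q$ lies in the chain $\Gamma_{s(r)}$ of $X$. As $X$ has only two chains, $p$ and $q$ each have exactly one copy in $X$, and both copies lie in the other chain. In particular, $X$ has a drop between these copies.

Between two consecutive drops, the cycle reads a possibly empty word from the target $q$ of the first drop to the source $p'$ of the second. In $X$, this word leads from the unique copy of $q$ to a copy of $p'$, which is also unique. The whole cycle therefore exists in $X$, with the same states of $\mathcal D$ and the same label. This contradicts the soundness of $X$.

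For the algorithm, compute the stalling pairs by reachability in $\mathcal D\times\mathcal D$, find any proper $2$-coloring $\kappa$ if there is one, and test whether $X_\kappa$ is sound. ∎

## 5 NP-hardness for a fixed number of memory states

In this section we prove Theorems 8 and 10. Neither proof depends on Section 4.

**Ordered automata.** Both reductions use automata whose states are linearly ordered by $<$. The least state $\bot$ and the greatest state $\top$ are absorbing, and only $\top$ is final. A color is *neutral* if it fixes every state. It is *local with domain $I$*, where $I$ is an interval avoiding $\bot$ and $\top$, if it is non-decreasing on $I$, sends the states below $I$ to $\bot$, and sends the states above $I$ to $\top$. A local color is thus specified by its action on its domain.

**Lemma 15.** *Suppose that every color of $\mathcal D$ is neutral or local, and let $W=\mathsf{Reach}(\mathcal D)$. Then the prefix preorder is total. If $W$ is not $\mathcal M$-progress-consistent, then there are words $u,w$, leading to states $q=\delta(q_{\rm init},u)$ and $q'=\delta(q,w)$, such that*

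- *$q<q'$, and $u$ and $uw$ lead to the same state of $\mathcal M$;*
- *the runs on $w$ from $q$ and from $q'$ avoid $\bot$ and $\top$.*

*In particular, $q$ and $q'$ both belong to the domain of the first non-neutral color of $w$.*

*Proof.* Totality follows from (1). Let $u,w$ violate progress-consistency. From $u\prec uw$ and (1), we get $q<q'$. Both runs avoid $\top$ because $uw^\omega\notin W$. They avoid $\bot$ because $\delta(q',w)\ge\delta(q,w)=q'>q$. ∎

**Counting along a directed graph.**

*Proof of Theorem 8.* Let $G=(V,E)$ with $V=[n]$. The states of $\mathcal D$ are
$$\bot<(1,0)<\dots<(1,k)<(2,0)<\dots<(n,k)<q_{\rm init}<\top .$$
We call $i$ the *count* of the state $(v,i)$. There is one neutral color $\circ$, and the other colors are local:

| color | domain | action |
|---|---|---|
| $\mathsf{start}_v$, for $v\in V$ | $\{q_{\rm init}\}$ | $q_{\rm init}\mapsto(v,0)$ |
| $(v,v')\in E$ | $\{v\}\times\{0,\dots,k\}$ | $(v,i)\mapsto(v',\min(i+1,k))$ |
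| $\mathsf{loop}_v$, for $v\in V$ | $\{v\}\times\{0,\dots,k\}$ | $(v,i)\mapsto(v,\min(\max(i+1,3),k))$ |
| $\mathsf{exit}_v$, for $v\in V$ | $\{(v,k)\}$ | $(v,k)\mapsto\top$ |

We call the colors $(v,v')$ and $\mathsf{loop}_v$ *moves*. Each move has a source vertex, a target vertex, and a non-decreasing action $f$ on counts. The prefix preorder is total by Lemma 15.

*Item 1.* Let $\gamma\colon V\to\{1,2\}$ have acyclic classes, and set
$$K(v)=\{0,\gamma(v),3,4,\dots,k\}.$$
This set has $k$ elements, which we list as $\theta_v(1)<\dots<\theta_v(k)$.

We define $\mathcal M$ on $[k]$, with initial state $1$. The colors $\mathsf{start}_v$ reset the state to $1$, and the colors $\circ$ and $\mathsf{exit}_v$ leave it unchanged. A move from $v$ to $v'$ with action $f$ sends $m$ to the largest $m'$ such that $\theta_{v'}(m')\le f(\theta_v(m))$. The color of a move determines $v$, $v'$, and $f$, so $\mathcal M$ is chromatic.

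At vertex $v$ with memory $m$, call $\theta_v(m)$ the *estimate*. By induction, if a word leads to $(v,i)$ in $\mathcal D$ and to $m$ in $\mathcal M$, then $\theta_v(m)\le i$.

We claim that along every infinite walk of moves, from any memory state, the estimate eventually equals $k$ forever. If the estimate is at least $2$ at some point, or if a loop is taken, then the next estimate is at least $3$. From then on it increases at each move until it reaches $k$, where it stays.

Otherwise, the walk uses only edges of $G$ and all estimates lie in $\{0,1\}$. Consider a move into $v'$.

- From estimate $1$, the new estimate is $\gamma(v')$, which must then be $1$.
- From estimate $0$, the new estimate is $1$ if $\gamma(v')=1$, and $0$ if $\gamma(v')=2$.

So the estimate is eventually constant, and the walk eventually stays in one class of $\gamma$. This is impossible because the classes are acyclic, which proves the claim.

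Suppose now that $W$ is not $\mathcal M$-progress-consistent, and take $u,w,q,q'$ from Lemma 15. Only moves have a domain with more than one state, so $q=(v,i)$ and $q'=(v,i')$ with $i<i'\le k$. The run on $w$ from $q$ avoids $\bot$ and $\top$. Hence the non-neutral colors of $w$ form a non-empty closed walk of moves from $v$.

Since $w$ loops on the memory state reached by $u$, the estimate returns to the same value after each repetition of $w$. This value is at most $i<k$, which contradicts the claim. Strong monotony holds because the preorder is total. So $\mathcal M$ suffices by Theorem 1.

*Item 2.* Consider the following finite arena, in which every edge is colored.

- The initial vertex belongs to $\mathcal P_2$. It has an edge $\mathsf{start}_v$ to each $v\in V$.
- Each $v\in V$ belongs to $\mathcal P_1$. It has an edge $\mathsf{exit}_v$ to a sink carrying a $\circ$-loop, and an edge $\circ$ to a vertex $\hat v$.
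- Each $\hat v$ belongs to $\mathcal P_2$. For every move with source $v$, it has an edge of that color to the target of the move.

Player $\mathcal P_1$ wins by exiting once the count is $k$. Suppose that it has a winning strategy with $k$ chaotic states. We show that $G$ is splittable.

For each pair $(v,m)\in V\times[k]$ reached by some history consistent with the strategy, let $c(v,m)$ be the least count of such a history. Let $K(v)$ be the set of the values $c(v,m)$. Then $|K(v)|\le k$, and $0\in K(v)$ because $\mathcal P_2$ may start at $v$.

Fix $\ell\in[k]$, and suppose that $c(v,m)<\ell$. The strategy does not exit at $(v,m)$, since this would lose after a history of count less than $k$. Suppose that $\mathcal P_2$ then plays a move with action $f$, leading to $(v',m')$. Extending a history of least count shows that $c(v',m')\le f(c(v,m))$. Therefore
$$f(c(v,m))\le\ell\ \text{ and }\ \ell\notin K(v')\quad\Longrightarrow\quad c(v',m')<\ell. \tag{3}$$

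If $\ell\ge3$ and $\ell\notin K(v)$, let $\mathcal P_2$ start at $v$ and always play $\mathsf{loop}_v$. This move sends counts less than $\ell$ to counts at most $\ell$. By (3), the strategy never exits, so it loses. Hence every $K(v)$ contains $0,3,\dots,k$. As $|K(v)|\le k$, it omits $1$ or $2$.

For $\ell\in\{1,2\}$, let $V_\ell=\{v\mid\ell\notin K(v)\}$. We have just shown that $V=V_1\cup V_2$. If $V_\ell$ contained a cycle of $G$, then $\mathcal P_2$ could start on this cycle and follow it forever. By (3) again, the strategy would never exit. So both sets are acyclic, and $G$ is splittable. ∎

**Separating stars with a chromatic memory.** Let $V$ be a finite set. A *star* is a pair $(u,S)$ with $u\in V$ and $S\subseteq V\setminus\{u\}$. Given stars $(u_1,S_1),\dots,(u_p,S_p)$, say that $k$ is *separating* if there are maps $\varphi_v\colon[k]\to[k]$ for $v\in V$, and elements $m_1,\dots,m_p\in[k]$, such that
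$$\varphi_{u_j}(m_j)\neq\varphi_v(m_j)\qquad\text{for all }j\in[p]\text{ and }v\in S_j. \tag{4}$$

**Lemma 16.** *From $p$ stars, one can compute in polynomial time automata $\mathcal D$ and $\mathcal D'$, each with $4p+3$ states, such that $\mathsf{Reach}(\mathcal D)$ has a total prefix preorder and, for every $k$,*
$$\mathsf{chr}(\mathsf{Reach}(\mathcal D))\le k\iff k\text{ is separating}\iff\mathsf{chr}(\mathsf{Safe}(\mathcal D'))\le k .$$

*Proof.* The states of $\mathcal D$ are
$$\bot<x_1<y_1<d_1<\dots<x_p<y_p<d_p<h_1<\dots<h_p<q_{\rm init}<\top,$$
and all its colors are local:

| color | domain | action |
|---|---|---|
| $\mathsf{start}_j$ | $\{q_{\rm init}\}$ | $q_{\rm init}\mapsto h_j$ |
| $a_v$, for $v\in V$ | $\{h_1,\dots,h_p\}$ | $h_j\mapsto x_j$ if $v=u_j$; $h_j\mapsto y_j$ if $v\in S_j$; $h_j\mapsto d_j$ otherwise |
| $\mathsf{back}_j$ | $\{x_j,y_j\}$ | $x_j,y_j\mapsto h_j$ |
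| $\mathsf{test}_j$ | $\{y_j\}$ | $y_j\mapsto\top$ |

The color $\mathsf{test}_j$ shows that $x_j\prec y_j$.

The automaton $\mathcal D'$ has one more color $\mathsf{test}'_j$ for each $j$. It sends $x_j$ and all states above $y_j$ to $\top$, and the other states to $\bot$. Remove the pairs $x_j<y_j$ from the linear order. Every color of $\mathcal D'$ is monotone for the resulting partial order, since no color sends one state to $x_j$ and another to $y_j$. By (1) and the two tests, the incomparable pairs of $\mathcal D'$ are exactly the pairs $\{x_j,y_j\}$. Comparability is unaffected by complementing the objective.

*Suppose that $k$ is separating.* Define $\mathcal M$ on $[k]$, with any initial state. The color $a_v$ acts as $\varphi_v$, the colors $\mathsf{start}_j$ and $\mathsf{back}_j$ reset the state to $m_j$, and tests act as the identity. Whenever the automaton is in $h_j$, the memory is $m_j$. By (4), no memory state is reached together with both $x_j$ and $y_j$. Thus $\mathsf{Safe}(\mathcal D')$ is $\mathcal M$-strongly-monotone.

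Suppose that $\mathsf{Reach}(\mathcal D)$ is not $\mathcal M$-progress-consistent. Lemma 15 gives states $q<q'$ in the domain of one color, with $q'$ reachable from $q$, and both reached with the same memory state. No $h_{j'}$ is reachable from $h_j$ when $j'\neq j$. So $(q,q')=(x_j,y_j)$ for some $j$, which we have just excluded. By Theorem 1, $\mathcal M$ suffices for both objectives.

*Conversely,* let $\mathcal M$ have state set $[k]$, and put $\varphi_v=\alpha(\cdot,a_v)$. If $\mathcal M$ suffices for $\mathsf{Safe}(\mathcal D')$, then strong monotony gives (4) with $m_j=\alpha(m_{\rm init},\mathsf{start}_j)$.

Suppose instead that $\mathcal M$ suffices for $\mathsf{Reach}(\mathcal D)$, and fix $j$. Let $L$ be the set of all products of words $a_v\,\mathsf{back}_j$ with $v\in S_j\cup\{u_j\}$. All words of $L$ loop on $h_j$. Since $\mathcal M$ is finite, we can choose $s\in L$ such that $m_j=\alpha(m_{\rm init},\mathsf{start}_j\,s)$ lies in a bottom strongly connected component for the action of $L$. In particular, some $s'\in L$ satisfies
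$$\alpha(m_j,\ a_{u_j}\,\mathsf{back}_j\,s')=m_j .$$

Assume that $\varphi_{u_j}(m_j)=\varphi_v(m_j)=m$ for some $v\in S_j$. The word $u=\mathsf{start}_j\,s\,a_{u_j}$ leads to $x_j$ and to $m$. The word $w=\mathsf{back}_j\,s'\,a_v$ loops on $m$, and it sends both $x_j$ and $y_j$ to $y_j$. So $u\prec uw$, while $uw^\omega$ is losing. This contradicts progress-consistency, and (4) follows. ∎

*Proof of Theorem 10.* Given an undirected graph $G$, take one star $(u,\{v\})$ for each edge $uv$. Condition (4) can be met exactly when adjacent vertices receive different maps $\varphi_u\neq\varphi_v$. So $k$ is separating if and only if $G$ is $k^k$-colorable. For $k\ge2$ we have $k^k\ge4$, so this property is NP-complete. ∎

## 6 Hardness of approximating the memory requirements

In this section we prove Theorem 11. We write $\chi(G)$ for the chromatic number of $G$.

**Chromatic memory.**

*Proof of Theorem 11, item 1.* Let $G$ have $n$ vertices. Take one star $(u,S_u)$ for each vertex $u$, where $S_u$ is the set of neighbors of $u$. The number $\chi(G)$ is separating, using constant maps. Conversely, if $k$ is separating, then $u\mapsto(m_u,\varphi_u(m_u))$ is a proper coloring with at most $k^2$ colors.

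Both objectives of Lemma 16 therefore satisfy
$$\sqrt{\chi(G)}\le\mathsf{chr}(W)\le\chi(G),$$
and their automata have $N=4n+3$ states. For every $\beta>0$, it is NP-hard to distinguish $\chi(G)\le n^\beta$ from $\chi(G)\ge n^{1-\beta}$ [12]. The resulting ratio between the values of $\mathsf{chr}$ is $n^{1/2-3\beta/2}$. It exceeds $N^{1/2-\varepsilon}$ when $\beta=\varepsilon/2$ and $n$ is large. ∎

**Chaotic memory and schedules.** For item 2, we pass through a problem on partial orders. An *instance* is a triple $I=(Y,\sqsubset,\lhd)$, where $\sqsubset$ and $\lhd$ are strict partial orders on a finite non-empty set $Y$. A *schedule* is a linear order $<$ on $Y$ that extends $\lhd$.

The *width* of a schedule is the least number of chains of the partial order ${\sqsubset}\cap{<}$ needed to partition $Y$. By Dilworth's theorem [8], it equals the size of a largest antichain of that order. Let $\mathsf{val}(I)$ be the least width of a schedule.

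**Lemma 17.** *From $I$, one can compute in polynomial time an automaton $\mathcal D$ with $|Y|+4$ states such that*
$$\mathsf{val}(I)\le\mathsf{mem}(\mathsf{Reach}(\mathcal D))\le\mathsf{val}(I)+2 .$$

*Proof.* The state set is $Y\cup\{\bot,z,q_{\rm init},\top\}$. Extend $\sqsubset$ so that $\bot$ is least, $\top$ is greatest, $z$ is above all of $Y$, and $q_{\rm init}$ is incomparable with all of $Y\cup\{z\}$. The only final state is $\top$, which is absorbing. The colors are as follows, and all unspecified transitions go to $\bot$.

- For $y\in Y\cup\{z\}$, the color $\mathsf{start}_y$ sends $q_{\rm init}$ to $y$.
- For $y\in Y\cup\{z\}$, the color $\mathsf{test}_y$ sends every $q\sqsupseteq y$ to $\top$.
- For $y'\lhd y$, the color $e_{y,y'}$ sends $y$ to $y'$, and sends every non-final $q\sqsupset y$ to $z$.

All colors are monotone, so $\sqsubseteq$ is contained in $\preceq$ by (1). Conversely, the words $\mathsf{test}_y^\omega$, $\mathsf{start}_z\mathsf{test}_z^\omega$, and $\mathsf{start}_z^\omega$ are winning exactly from the states that are $\sqsupseteq y$, $\sqsupseteq q_{\rm init}$, and $\sqsupseteq\top$, respectively. So the two orders coincide. All states are reachable, hence $\mathcal D$ is minimal and Proposition 4 applies to it.

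*Lower bound.* Take a sound $k$-cover, and restrict its graph to the copies of elements of $Y$. The edges that remain are drops and edges labeled $e_{y,y'}$. A cycle without drops would give a cycle of $\lhd$. A cycle with a drop would have a bad rotation, because the colors $e_{y,y'}$ never lead to $\top$ from a non-final state. So the restricted graph is acyclic.

Order its vertices linearly so that every edge goes down. Let $y^*$ be the least copy of $y$, and order $Y$ as these copies are ordered. If $y'\lhd y$, then $y^*$ has an edge to a copy of $y'$, so $y'<y$. We therefore have a schedule.

If $y'\sqsubset y$ and the least copies of $y$ and $y'$ have the same second component, then there is a drop between them, so $y'<y$. Grouping the elements of $Y$ by the second component of their least copy thus partitions $Y$ into at most $k$ chains of ${\sqsubset}\cap{<}$.

*Upper bound.* Take a schedule of width $k$, and let $\kappa\colon Y\to[k]$ be a corresponding partition into chains. Put $\kappa(\bot)=\kappa(z)=\kappa(\top)=k+1$ and $\kappa(q_{\rm init})=k+2$.

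A bad cycle of $X_\kappa$ avoids $\top$, by Lemma 12. Once $\top$ is removed, no edge enters $q_{\rm init}$, the state $z$ leads only to $z$ and $\bot$, and $\bot$ leads only to itself. A bad cycle must therefore stay in $Y$. But every edge within $Y$ goes strictly down in the schedule. So $X_\kappa$ is sound. ∎

**An initial gap.**

**Lemma 18.** *From a graph $G$, one can compute in polynomial time an instance $I$ such that $\mathsf{val}(I)=3$ if $G$ is $3$-colorable, and $\mathsf{val}(I)\ge4$ otherwise.*

*Proof.* The set $Y$ is a sequence of *levels* with three elements each, and $y\sqsubset y'$ holds when the level of $y$ precedes that of $y'$. In order, we list

1. a level $\{a_1,a_2,a_3\}$;
2. a level $\{v_1,v_2,v_3\}$ for each vertex $v$;
3. a level $\{e_u,e_v,e_*\}$ for each edge $e=uv$;
4. a level $\{v'_1,v'_2,v'_3\}$ for each vertex $v$;
5. a level $\{b_1,b_2,b_3\}$.

The order $\lhd$ is generated by
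$$b_1\lhd a_2\lhd b_2\lhd a_3,\qquad v_i\lhd v_i',\qquad v_1\lhd e_v\lhd v'_1\quad(v\in e).$$
Each level is an antichain, so $\mathsf{val}(I)\ge3$.

Let $\gamma$ be a proper $3$-coloring of $G$. Choose $\pi\colon Y\to[3]$, bijective on each level, such that $\pi(a_i)=\pi(b_i)=i$, $\pi(v_i)=\pi(v_i')$, and $\pi(v_1)=\pi(e_v)=\gamma(v)$. Sorting $Y$ first by $\pi$ and then by level gives a schedule in which the three classes of $\pi$ are chains.

Conversely, take a schedule of width $3$. Each of its three chains meets each level exactly once. Number the chains so that $a_i$ lies in chain $i$, and let $\pi(y)$ be the number of the chain containing $y$. In the schedule, chain $i$ starts with $a_i$ and ends with an element of the last level.

Since $b_1<a_2<b_2<a_3$, the element $b_1$ ends chain $1$, and then $b_2$ ends chain $2$. So chain $1$ entirely precedes chain $2$, which entirely precedes chain $3$. It follows that $y\lhd y'$ implies $\pi(y)\le\pi(y')$.

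In particular, $\pi(v_i)\le\pi(v_i')$ for all $i$. These are equalities, because $\pi$ is bijective on each level. Hence $\pi(e_v)=\pi(v_1)$ whenever $v\in e$. For an edge $e=uv$ we have $\pi(e_u)\neq\pi(e_v)$, so $v\mapsto\pi(v_1)$ is a proper $3$-coloring. ∎

**Amplifying the gap.** Lexicographic products are a classical way to amplify gaps, for instance for graph coloring [10]. Here a schedule could interleave the copies of the inner instance. We deal with this by repeating each copy and applying the usual greedy choice of disjoint intervals.

Let $I$ and $J$ be instances on sets $Y$ and $Z$, with $|Y|=n$. Define $I\otimes J$ on $Y\times[n]\times Z$ by taking both orders lexicographically. That is, for $R\in\{\sqsubset,\lhd\}$, we set $(y,i,z)\mathrel R(y',i',z')$ if

- $y\mathrel Ry'$, or
- $y=y'$ and $i<i'$, or
- $(y,i)=(y',i')$ and $z\mathrel Rz'$.

**Lemma 19.** $\mathsf{val}(I\otimes J)=\mathsf{val}(I)\cdot\mathsf{val}(J)$.

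*Proof.* Combine optimal schedules of $I$ and $J$ lexicographically. If $A$ and $B$ are chains for these schedules, then $A\times[n]\times B$ is a chain for the combined schedule. This proves the upper bound.

For the lower bound, take any schedule of $I\otimes J$, and let $B_{y,i}=\{(y,i)\}\times Z$. For each $y$, the block $B_{y,i}$ entirely precedes $B_{y,i+1}$. For $i=1,\dots,n$ in turn, let $y_i$ be the element not chosen so far for which $\max B_{y_i,i}$ is earliest. For $i<j$, we get
$$\max B_{y_i,i}<\max B_{y_j,i}<\min B_{y_j,j}.$$
So the blocks $B_{y_1,1},\dots,B_{y_n,n}$ occur one after the other.

It follows that $y_1,\dots,y_n$ is a schedule of $I$. Indeed, $y_j\lhd y_i$ with $i<j$ would force the corresponding blocks into the opposite order. This schedule has an antichain $A$ of size at least $\mathsf{val}(I)$. Each block $B_{y_i,i}$ inherits a schedule of $J$, so it contains an antichain of size at least $\mathsf{val}(J)$.

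Take the union of these antichains over all $y_i\in A$. If $y_i,y_j\in A$ and $i<j$, then the first block precedes the second in the schedule, while $y_i\not\sqsubset y_j$. So elements of different blocks are incomparable for ${\sqsubset}\cap{<}$. The union is therefore an antichain of size at least $\mathsf{val}(I)\cdot\mathsf{val}(J)$. ∎

*Proof of Theorem 11, item 2.* Let $I$ be the instance of Lemma 18, with $n$ elements. Put $I_1=I$ and $I_{t+1}=I\otimes I_t$. Applying Lemma 17 to $I_t$ gives an automaton with $N\le n^{2t}+4$ states, computable in time $n^{O(t)}$. By Lemma 19, its reachability objective $W$ satisfies
$$\mathsf{mem}(W)\le3^t+2\ \text{ if $G$ is $3$-colorable},\qquad\mathsf{mem}(W)\ge4^t\ \text{ otherwise}.$$
For constant $t$ the reduction runs in polynomial time, and the ratio $4^t/(3^t+2)$ is unbounded as $t$ grows. This proves the first claim.

For the second claim, take $t=\lceil(\log n)^{1/\varepsilon}\rceil$. The reduction then runs in quasi-polynomial time, and $\log N=O(t^{1+\varepsilon})$. Hence $(\log N)^{1-\varepsilon}=O(t^{1-\varepsilon^2})=o(t)$, whereas the ratio is $2^{\Omega(t)}$. ∎

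## 7 Conclusion

For regular reachability objectives, minimizing memory becomes NP-hard at exactly three states in the chaotic model and at exactly two states in the chromatic model. Both thresholds are reached with a total prefix preorder, and neither quantity has a constant-factor approximation unless P = NP.

Some questions are not settled here. For arenas without uncolored edges, we proved that deciding $\mathsf{free}(W)\le k$ is NP-hard for each $k\ge3$, but we gave no matching upper bound. Our reductions use alphabets that grow with the instance. Finally, we do not know whether the algorithm for two chaotic states extends to all $\omega$-regular objectives.
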